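\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}{Lemma}[section]
\newtheorem{CLA}{Claim}[section]
\newtheorem{PRO}{Problem}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title{Kano's Problem on $[k-1,k]$-factors with Regular Components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\emph{\textbf{Abstract}.}
Let $r$ and $k$ be integers with $r$ odd and $1\le k\le r-1$. Tutte proved that every $r$-regular graph has a $[k-1,k]$-factor, that is, a spanning subgraph with all degrees in $\{k-1,k\}$. In 1986, Kano showed that each component of the factor can be required to be regular if $k\le 2r/3$, and that this is not always possible if $r-k$ is less than about $\sqrt r$. The range in between remained open. We settle it: every $r$-regular graph has a $[k-1,k]$-factor with regular components if and only if $2\lfloor k/2\rfloor\le r+5-2\sqrt{r+4}$ and $(r,k)$ is neither $(5,4)$ nor $(11,9)$. The answer is the same for simple graphs and for multigraphs. More generally, we solve the corresponding problem for every set of permitted degrees whose odd members are at least $r/3$.

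\section{Introduction}

Graphs in this paper are finite and may have loops and parallel edges. A loop contributes two to the degree of its vertex, and a graph with no loops or parallel edges is {\it simple}. For a set $H$ of integers, an {\it $H$-factor} of a graph is a spanning subgraph in which every degree belongs to $H$. It is called a {\it $k$-factor} if $H=\{k\}$ and a {\it $[k-1,k]$-factor} if $H=\{k-1,k\}$. A factor has {\it regular components} if each of its components is a regular graph.

In 1891, Petersen~\cite{Petersen} proved that a regular graph of even degree $r$ has a $k$-factor for every even $k\le r$. Nothing of this kind holds for odd $r\ge3$, since there are $r$-regular graphs that have no $k$-factor for any $k$ with $0<k<r$. Regular factors do exist under edge-connectivity assumptions. These were studied by Gallai~\cite{Gallai}, and the exact conditions were given by Bollob\'as, Saito and Wormald~\cite{BSW}. Without such assumptions, one has to permit at least two degrees. In 1978, Tutte~\cite{Tutte78} showed that every $r$-regular graph has a $[k-1,k]$-factor whenever $1\le k\le r-1$. In 1986, Kano~\cite{Kano} found that the two degrees can often be kept in different components.

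\begin{THM}[Kano]\label{kano}
Let $r$ be odd and $1\le k\le 2r/3$. Then every $r$-regular graph has a $[k-1,k]$-factor with regular components.
\end{THM}

In the same paper, Kano showed that the conclusion can fail, even for simple graphs, when $r-k$ is less than about $\sqrt r$. For even $r$ it always holds, by Petersen's theorem. So his work leaves the following problem.

\begin{PRO}\label{problem}
Let $r\ge3$ be odd. For which $k$ with $1\le k\le r-1$ does every $r$-regular graph have a $[k-1,k]$-factor with regular components?
\end{PRO}

Several related questions have been studied since then. Akbari and Kano~\cite{AK} and Lu, Wang and Yu~\cite{LWY} considered $\{k,r-k\}$-factors, with no condition on the components. Kostochka, Raspaud, Toft, West and Zirlin~\cite{KRTWZ} bounded the number of cut edges that guarantees a regular factor of even degree. In 2026, Sivashankar~\cite{Siva} studied $k$-regular subgraphs that cover almost all vertices. For Problem~\ref{problem}, however, we know of no improvement on either of Kano's bounds. We give a complete solution, which shows that neither bound is the truth: the threshold is $r-2\sqrt r+O(1)$.

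\begin{THM}\label{main}
Let $r\ge 3$ be odd and $1\le k\le r-1$. Every $r$-regular graph has a $[k-1,k]$-factor with regular components if and only if
\begin{equation}\label{threshold}
2\lfloor k/2\rfloor\le r+5-2\sqrt{r+4}\qquad\text{and}\qquad (r,k)\notin\{(5,4),(11,9)\}.
\end{equation}
The same statement holds for simple $r$-regular graphs.
\end{THM}

For $r=101$, for example, Theorem~\ref{kano} covers $k\le 67$, while the exact range is $k\le 85$. We deduce Theorem~\ref{main} from a result on more general sets of degrees. The proof does not use Theorem~\ref{kano}.

\begin{THM}\label{general}
Let $r\ge3$ be odd, and let $H$ be a nonempty subset of $\{1,\dots,r-1\}$ in which every odd member is at least $r/3$. Then the following statements are equivalent.
\begin{itemize}
\item[\rm(i)] Every $r$-regular graph has an $H$-factor with regular components.
\item[\rm(ii)] Every simple $r$-regular graph has an $H$-factor with regular components.
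\item[\rm(iii)] The set $H$ has members of both parities, and if $a$ is its least even member and $b$ is its least odd member, then there is an odd integer $t$ such that
\begin{equation}\label{star}
1\le t<r-b\qquad\text{and}\qquad r\le (r-a)(t+2)-\max\{0,\,t^2-t-2\}.
\end{equation}
\end{itemize}
\end{THM}

\section{Notation and Lemmas}

From now on, $r\ge 3$ is an odd integer. Let $G$ be an $r$-regular graph. For disjoint $X,Y\subseteq V(G)$, we write $e(X,Y)$ for the number of edges between $X$ and $Y$, and $e(X)$ for the number of edges of the induced subgraph $G[X]$. The number of edges leaving $X$ is $\partial(X):=e(X,V(G)-X)$. Since $r|X|=2e(X)+\partial(X)$, we have
\begin{equation}\label{parity}
\partial(X)\equiv |X| \pmod 2.
\end{equation}
We call $X$ an {\it odd set} if $|X|$ is odd, or equivalently if $\partial(X)$ is odd.

\begin{LEM}[Petersen~\cite{Petersen}]\label{petersen}
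The edges of a $2j$-regular graph can be partitioned into $j$ $2$-factors.
\end{LEM}

The next lemma allows us to raise the degree of a factor of an induced subgraph.

\begin{LEM}\label{raise}
Let $G$ be $r$-regular, let $b'\le b<r$ be positive odd integers, and let $W\subseteq V(G)$ satisfy $\partial(W)\le r-b$. If $G[W]$ has a $b'$-factor, then it has a $b$-factor.
\end{LEM}

\begin{proof}
Let $F$ be a $b'$-factor of $G[W]$. Then $|W|$ is even, and so is $\partial(W)$. Define a graph $R$ on $W\cup\{z\}$, where $z$ is a new vertex, as follows. Take the edges of $G[W]$ that are not in $F$. Take also the edges leaving $W$, with their outer ends moved to $z$. Finally add $(r-b'-\partial(W))/2$ loops at $z$; this number is at least $(b-b')/2$.

The graph $R$ is regular of even degree $r-b'$, so it can be partitioned into $2$-factors by Lemma~\ref{petersen}. A $2$-factor that contains a loop at $z$ contains no other edge at $z$, and hence yields a $2$-factor of $G[W]$. Adding $(b-b')/2$ of these to $F$ gives a $b$-factor.
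\end{proof}

Our counterexamples will exclude a larger class of factors. Given a factor $F$ of $G$, call a vertex {\it $F$-even} or {\it $F$-odd} according to the parity of its degree in $F$. We say that $F$ is {\it coherent} if no edge of $F$ joins an $F$-even vertex to an $F$-odd vertex. Every factor with regular components is coherent.

\begin{LEM}\label{cut}
Let $F$ be a coherent factor of an $r$-regular graph $G$, and let $X$ be an odd set.
\begin{itemize}
\item[$(1)$] If the outer end of every edge leaving $X$ is $F$-even, then some edge leaving $X$ is not in $F$.
\item[$(2)$] If every vertex of $X$ is $F$-odd, then some edge leaving $X$ is in $F$.
\end{itemize}
\end{LEM}

\begin{proof}
For (1), suppose that all edges leaving $X$ are in $F$, and let $X'$ be the set of $F$-even vertices in $X$. By coherence, the edges of $F$ leaving $X'$ are exactly the edges of $G$ leaving $X$. Their number is odd, although the degrees in $F$ have an even sum over $X'$. This is impossible. In (2), the degrees in $F$ have an odd sum over $X$, so an odd number of edges of $F$ leave $X$.
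\end{proof}

We pass to simple graphs by the standard device of inserting a copy of $K_{r+1}$ minus an edge into each edge.

\begin{LEM}\label{simple}
Let $H\subseteq\{1,\dots,r-1\}$, and suppose that $a+b>r$ whenever $a\in H$ is even and $b\in H$ is odd. If some $r$-regular graph has no coherent $H$-factor, then some simple $r$-regular graph has none.
\end{LEM}

\begin{proof}
Let $G$ be $r$-regular. For each edge $uv$ of $G$, possibly a loop, delete $uv$, take a new copy $J$ of $K_{r+1}-xy$, and add the edges $ux$ and $vy$. The resulting graph $G'$ is simple and $r$-regular. We show that a coherent $H$-factor $F'$ of $G'$ gives one of $G$.

Suppose that a copy $J$ contains a vertex of even degree $a$ and a vertex of odd degree $b$ in $F'$. Each vertex of $J$ has at most one neighbor outside $J$. So, by coherence, $J$ contains at least $a$ vertices that are $F'$-even and at least $b$ that are $F'$-odd. Thus $a+b\le r+1$. But $a+b$ is odd and greater than $r$, a contradiction.

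Hence the $r+1$ vertices of $J$ all have degrees of the same parity in $F'$, and these degrees have an even sum. It follows that $F'$ contains both or neither of $ux$ and $vy$. If it contains both, then the degrees of $u$ and $v$ have the same parity. The edges $uv$ for which $F'$ contains both therefore form a coherent $H$-factor of $G$.
\end{proof}

\section{Two Applications of Tutte's $k$-Factor Theorem}

Let $R$ be a graph and $k$ a positive integer. For disjoint $S,T\subseteq V(R)$, let $\CC$ be the set of components $C$ of $R-(S\cup T)$ for which $k|C|+e(C,T)$ is odd. Here we identify a component with its vertex set. Put
\[
\delta(S,T)=k|S|-k|T|+\sum_{v\in T}d_{R-S}(v)-|\CC|.
\]

\begin{THM}[Tutte~\cite{Tutte52}; see also~\cite{book}]\label{tutte}
We have $\delta(S,T)\equiv k|V(R)|\pmod 2$ for all disjoint $S,T\subseteq V(R)$. The graph $R$ has a $k$-factor if and only if $\delta(S,T)\ge0$ for all such $S$ and $T$.
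\end{THM}

A pair $(S,T)$ with $\delta(S,T)<0$ is a {\it barrier}. We apply Theorem~\ref{tutte} to induced subgraphs of a regular graph. The count below is the classical one for regular graphs~\cite{Gallai,BSW}, except that we also keep track of the edges leaving the subgraph.

\begin{LEM}\label{barrier}
Let $G$ be $r$-regular, $X\subseteq V(G)$ and $Y=V(G)-X$. Suppose that $k|X|$ is even and that $(S,T)$ is a barrier for a $k$-factor of $G[X]$. Put $m=|T|-|S|$, and for $C\in\CC$ put $\alpha_C=e(C,T)$ and $\beta_C=e(C,S\cup Y)$. Then $\partial(C)=\alpha_C+\beta_C$, and
\begin{align}
\sum_{C\in\CC}(\alpha_C-1)&\le km-2, \label{first}\\
\sum_{C\in\CC}(\beta_C-1)&\le \partial(X)-(r-k)m-2. \label{second}
\end{align}
Moreover, every $\alpha_C$ is odd if $k$ is even, and every $\beta_C$ is odd if $k$ is odd.
\end{LEM}

\begin{proof}
Every edge leaving $C$ ends in $S\cup T\cup Y$, so $\partial(C)=\alpha_C+\beta_C$. By~\eqref{parity}, the odd number $k|C|+\alpha_C$ has the same parity as $k(\alpha_C+\beta_C)+\alpha_C$. This gives the last assertion.

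Let $U=X-(S\cup T)$, $\sigma_S=2e(S)+e(S,U)$ and $\sigma_T=2e(T)+e(T,U)$. As $\delta(S,T)$ is even and negative,
\begin{equation}\label{delta}
-km+\sigma_T-|\CC|=\delta(S,T)\le-2.
\end{equation}
Since $\sigma_T\ge\sum_{C\in\CC}\alpha_C$, we obtain~\eqref{first}. Summing the degrees in $G$ over $T$ and over $S$ gives
\[
rm=\sigma_T-\sigma_S+e(T,Y)-e(S,Y).
\]
So~\eqref{delta} implies that $(r-k)m+\sigma_S-e(T,Y)-|\CC|\le-2$. Now~\eqref{second} follows from
\[
\sigma_S\ge\sum_{C\in\CC}e(C,S)\qquad\text{and}\qquad e(T,Y)\le \partial(X)-\sum_{C\in\CC}e(C,Y).\qedhere
\]
\end{proof}

The first application concerns factors of even degree.

\begin{LEM}\label{even}
Let $G$ be $r$-regular, let $k$ be even with $0<k<r$, and let $t$ be a positive odd integer such that
\[
r\le (r-k)(t+2)-\max\{0,\,t^2-t-2\}.
\]
Let $X\subseteq V(G)$. If $\partial(X)\le t$ and $\partial(W)\ge t+2$ for every odd set $W\subsetneq X$, then $G[X]$ has a $k$-factor.
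\end{LEM}

\begin{proof}
Otherwise there is a barrier, and we use the notation of Lemma~\ref{barrier}. Every $\alpha_C$ is odd, so the left side of~\eqref{first} is nonnegative and $m\ge1$. In particular, $T\ne\emptyset$, and every $C\in\CC$ is a proper subset of $X$.

Let $h$ be the number of $C\in\CC$ with $\beta_C=0$. For such a $C$, the number $\partial(C)=\alpha_C$ is odd, so $C$ is an odd set and $\alpha_C\ge t+2$. Thus~\eqref{first} gives $(t+1)h\le km-2$. On the other hand, the left side of~\eqref{second} is at least $-h$, so $h\ge (r-k)m+2-t$. Eliminating $h$, we get
\[
m\bigl((r-k)(t+2)-r\bigr)\le t^2-t-4.
\]
By hypothesis, the coefficient of $m$ is nonnegative and is at least $t^2-t-2$. As $m\ge 1$, this is a contradiction.
\end{proof}

The second application concerns factors of odd degree.

\begin{LEM}\label{odd}
Let $G$ be $r$-regular, let $k$ be odd with $r/3\le k<r$, and let $\lambda\ge3$. Let $X\subseteq V(G)$ with $|X|$ even. If $\partial(X)\le\min\{r-k,\,2\lambda-2\}$ and $\partial(W)\ge\lambda$ for every odd set $W\subseteq X$, then $G[X]$ has a $k$-factor.
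\end{LEM}

\begin{proof}
Again suppose that there is a barrier. Every $\beta_C$ is odd, so~\eqref{second} gives $(r-k)m\le\partial(X)-2<r-k$. Hence $m\le0$.

Let $h$ be the number of $C\in\CC$ with $\alpha_C=0$. Each such $C$ is an odd set, and $\beta_C=\partial(C)\ge\lambda$. From~\eqref{first} we get $h\ge 2+k|m|$, and then~\eqref{second} gives
\[
(\lambda-1)(2+k|m|)\le(\lambda-1)h\le\partial(X)+(r-k)|m|-2.
\]
Since $(\lambda-1)k\ge2k\ge r-k$, it follows that $\partial(X)\ge2\lambda$, a contradiction.
\end{proof}

Taking $X=V(G)$ and $\lambda=3$, we recover the known fact~\cite{BSW} that an $r$-regular graph with no cut edge has a $k$-factor for every odd $k$ with $r/3\le k<r$.

\section{Proofs of the Main Results}

We first prove Theorem~\ref{general}. The implication (i)$\Rightarrow$(ii) is trivial. When $H$ has members of both parities, we let $a$ and $b$ be as in (iii) and put
\[
q:=r-a\qquad\text{and}\qquad p:=r-b.
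\]
Thus $q$ is odd, $p$ is even, and $2\le p\le 2r/3$. For $t=1$, condition~\eqref{star} says just that $r\le3q$.

\medskip
\noindent\textbf{Proof of Theorem~\ref{general}, (iii)$\Rightarrow$(i).}\quad
Let $t$ be an odd integer satisfying~\eqref{star}, and let $G$ be an $r$-regular graph. We find an $\{a,b\}$-factor of $G$ with regular components. We may assume that $G$ is connected. By Lemma~\ref{odd}, we may also assume that $G$ has a cut edge.

Delete all cut edges of $G$, and let $L_1,\dots,L_s$ be the vertex sets of those remaining components that are incident with exactly one cut edge. They correspond to the leaves of a tree, so $s\ge2$. Let $e_i$ be the edge leaving $L_i$. Each $G[L_i]$ is connected and has no cut edge. Hence
\begin{equation}\label{leaf}
\partial(L_i)=1,\qquad\text{and}\qquad \partial(W)\ge3\ \text{ for every odd set } W\subsetneq L_i.
\end{equation}
The next two claims show that a factor can be completed inside $L_i$ whether or not it uses $e_i$.

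\begin{CLA}\label{used}
$G[L_i]$ has a spanning subgraph in which the end of $e_i$ has degree $b-1$ and every other vertex has degree $b$.
\end{CLA}

\begin{proof}
We have $r\le 3b=3(r-p)$. By~\eqref{leaf} and Lemma~\ref{even} with $k=p$ and $t=1$, the graph $G[L_i]$ has a $p$-factor. The remaining edges of $G[L_i]$ form the required subgraph.
\end{proof}

\begin{CLA}\label{unused}
$G[L_i]$ has an $\{a,b\}$-factor with regular components.
\end{CLA}

\begin{proof}
If $r\le 3q$, then $G[L_i]$ has an $a$-factor by~\eqref{leaf} and Lemma~\ref{even} with $t=1$. So assume that $q<r/3$. We have $t\le q$, for if $q\le t-2$, then~\eqref{star} would give
\[
r\le (t-2)(t+2)-(t^2-t-2)=t-2<r.
\]
Put $p'=\max\{p,\,2t-2\}$ and $b'=r-p'$. Then $p'\le 2r/3$, so $b'$ is an odd integer with $r/3\le b'\le b$.

We construct a chain of odd sets $L_i=X_0\supsetneq X_1\supsetneq\dots\supsetneq X_n$. Given $X_j$, we stop if no odd set $W\subsetneq X_j$ has $\partial(W)\le t$. Otherwise we choose an odd set $X_{j+1}\subsetneq X_j$ such that $\partial(X_{j+1})$ is smallest and, subject to this, $|X_{j+1}|$ is smallest. Then $\partial(X_j)\le t$ for every $j$. Moreover,
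\begin{equation}\label{chain}
\partial(X_{j+1})\ge\partial(X_j)+2\qquad\text{for } 0\le j<n.
\end{equation}
For $j=0$ this follows from~\eqref{leaf}. For $j\ge1$, the set $X_{j+1}$ was a candidate when $X_j$ was chosen, and it has fewer vertices than $X_j$. So $\partial(X_{j+1})>\partial(X_j)$, and both numbers are odd.

By the stopping rule and Lemma~\ref{even}, the graph $G[X_n]$ has an $a$-factor. If $n=0$, we are done. Otherwise, for $0\le j<n$, consider $Z_j=X_j-X_{j+1}$ and $\lambda=\partial(X_{j+1})\ge3$. The set $Z_j$ has even size. By the choice of $X_{j+1}$, every odd set $W\subseteq Z_j$ has $\partial(W)\ge\lambda$. By~\eqref{chain},
\[
\partial(Z_j)\le\partial(X_j)+\partial(X_{j+1})\le2\lambda-2\le2t-2\le r-b'.
\]
Hence $G[Z_j]$ has a $b'$-factor by Lemma~\ref{odd}. The union of these factors is a $b'$-factor of $G[L_i-X_n]$. Since
\[
\partial(L_i-X_n)\le\partial(L_i)+\partial(X_n)\le 1+t\le r-b,
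\]
Lemma~\ref{raise} gives a $b$-factor of $G[L_i-X_n]$. Together with the $a$-factor of $G[X_n]$, this proves the claim.
\end{proof}

Let $Z=V(G)-(L_1\cup\dots\cup L_s)$. If $Z=\emptyset$, then Claim~\ref{unused} finishes the proof. Otherwise $G[Z]$ is connected, and each $e_i$ has an end $u_i\in Z$. Form a graph $G^*$ from two disjoint copies of $G[Z]$ by adding, for each $i$, an edge $e_i^*$ between the two copies of $u_i$. Then $G^*$ is $r$-regular.

The graph $G^*$ has no cut edge. Indeed, each $e_i^*$ lies on a cycle because $s\ge2$. A cut edge $f$ of $G[Z]$ is a cut edge of $G$, so each component of $G[Z]-f$ contains some $u_i$. Thus both copies of $f$ lie on cycles of $G^*$.

By Lemma~\ref{odd}, $G^*$ has a $b$-factor $F^*$. Take the edges of $F^*$ inside the first copy of $G[Z]$. For each $i$ with $e_i^*\in E(F^*)$, add $e_i$ and the subgraph from Claim~\ref{used}. For every other $i$, add the factor from Claim~\ref{unused}. In the resulting factor of $G$, each $L_i$ of the second kind is a union of regular components of degree $a$ or $b$, and all other vertices have degree $b$. This proves (i).
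\hfill$\blacksquare$

\medskip
\noindent\textbf{Proof of Theorem~\ref{general}, (ii)$\Rightarrow$(iii).}\quad
Assume that (iii) fails. If $H$ has members of both parities, then~\eqref{star} fails for $t=1$, so $r>3q$. This means that $a>2r/3$, and hence $a+b>r$. Therefore Lemma~\ref{simple} applies in all cases, and it suffices to construct an $r$-regular graph with no coherent $H$-factor.

For odd $t$ with $1\le t\le r$, a {\it $t$-piece} is a graph in which one vertex, the {\it root}, has degree $r-t$ and all other vertices have degree $r$. A $t$-piece has odd order. The {\it trivial} $t$-piece is a single vertex with $(r-t)/2$ loops. For a $1$-piece $P$, let $G(P)$ be obtained from $r$ disjoint copies of $P$ by joining their roots to a new vertex $c$, as in Sylvester's classical example.

Suppose first that all members of $H$ have the same parity, and let $P$ be the trivial $1$-piece. By Lemma~\ref{cut}, in any $H$-factor of $G(P)$ the vertex $c$ has degree $0$ if the members of $H$ are even, and degree $r$ if they are odd. Neither number is in $H$, so $G(P)$ has no $H$-factor.

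Now suppose that $H$ has members of both parities. Then
\begin{equation}\label{pq}
r>3q\qquad\text{and}\qquad p+q\le r-2,
\end{equation}
where the second inequality holds because $a+b$ is odd and exceeds $r$. Given an $H$-factor $F$, we call an edge {\it missed} if it is not in $F$. An $F$-even vertex is incident with at most $q$ missed edges, and an $F$-odd vertex with at most $p$.

Call a $t$-piece $P$ {\it rigid} if the following holds whenever $P$ is an induced subgraph of an $r$-regular graph with a coherent $H$-factor $F$: if all neighbors of the root outside $P$ are $F$-odd, then all vertices of $P$ are $F$-odd. Call $P$ {\it weakly rigid} if this holds whenever, in addition, the $t$ edges leaving $P$ all have the same outer end. We shall build a weakly rigid $1$-piece by lowering $t$ step by step.

\begin{CLA}\label{base}
The trivial $(q+2)$-piece is rigid, and the trivial $(p+1)$-piece is weakly rigid.
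\end{CLA}

\begin{proof}
If the root is $F$-even and its outside neighbors are $F$-odd, then all edges leaving the piece are missed. In the first case the root is incident with more than $q$ missed edges. In the second case its only outside neighbor is incident with more than $p$ missed edges. Both are impossible.
\end{proof}

\begin{CLA}\label{descend}
Let $t$ and $\tau$ be positive odd integers with $t\le q$ and $r\ge t+(q+2-t)\tau$. If there is a weakly rigid $\tau$-piece, then there is a rigid $t$-piece.
\end{CLA}

\begin{proof}
Take $q+2-t$ copies of a weakly rigid $\tau$-piece and a new vertex $v$. Join the root of each copy to $v$ by $\tau$ parallel edges. The number $r-t-(q+2-t)\tau$ is even and nonnegative, so we can add loops at $v$ to obtain a $t$-piece with root $v$.

Suppose that all neighbors of $v$ outside this piece are $F$-odd. If $v$ is $F$-even, then the $t$ edges leaving the piece are missed. By Lemma~\ref{cut}(1), so is at least one edge from $v$ to each copy. This gives $q+2$ missed edges at $v$, which is impossible. Hence $v$ is $F$-odd, and by weak rigidity so is every vertex of every copy.
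\end{proof}

The last step follows the usual pattern for regular graphs without regular factors~\cite{BSW}, in which a few vertices are joined to many odd sets.

\begin{CLA}\label{three}
If there is a weakly rigid $3$-piece, then there is a rigid $1$-piece.
\end{CLA}

\begin{proof}
First, there is a rigid $3$-piece. This follows from Claim~\ref{base} if $q=1$. If $q\ge3$, it follows from Claim~\ref{descend} with $t=\tau=3$, since $r>3q=3+3(q-1)$. Take $r-1$ copies of this piece and three new vertices $v_1,v_2,v_3$. Join the root of each copy to each $v_j$, and add the edge $v_2v_3$. The result is a $1$-piece with root $v_1$.

Suppose that the outside neighbor of $v_1$ is $F$-odd. If some $v_j$ is $F$-even and another $v_{j'}$ is $F$-odd, then the root of each copy has a missed edge to $v_j$ or to $v_{j'}$. This gives $r-1\le p+q$, contrary to~\eqref{pq}. If $v_1,v_2,v_3$ are all $F$-even, then the edge leaving the piece is missed, and by Lemma~\ref{cut}(1) so is an edge leaving each copy. This gives $r\le 3q$, again contrary to~\eqref{pq}. Hence $v_1,v_2,v_3$ are $F$-odd, and by rigidity so is every vertex of every copy.
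\end{proof}

Let $\tau$ be the least odd integer for which a weakly rigid $\tau$-piece exists. By Claim~\ref{base}, $\tau\le\min\{q+2,\,p+1\}$, and by Claim~\ref{three}, $\tau\ne3$. Suppose that $\tau\ge5$, and put $t=\tau-2$. Then $3\le t\le q$ and $t<p$. Since~\eqref{star} fails, $r$ is greater than the odd integer $q(t+2)-(t^2-t-2)$. Therefore
\[
r\ge q(t+2)-t^2+t+4=t+(q+2-t)\tau.
\]
Claim~\ref{descend} now gives a rigid $t$-piece, contrary to the choice of $\tau$. So $\tau=1$.

Let $P$ be a weakly rigid $1$-piece, and suppose that $G(P)$ has a coherent $H$-factor $F$. If $c$ is $F$-even, then it has degree $0$ in $F$ by Lemma~\ref{cut}(1). If $c$ is $F$-odd, then every vertex of every copy of $P$ is $F$-odd, and $c$ has degree $r$ in $F$ by Lemma~\ref{cut}(2). Neither $0$ nor $r$ is in $H$, a contradiction.
\hfill$\blacksquare$

\medskip
\noindent\textbf{Proof of Theorem~\ref{main}.}\quad
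Let $a=2\lfloor k/2\rfloor$ and $b$ be the even and the odd member of $\{k-1,k\}$, and again put $q=r-a$ and $p=r-b$. Then $p=q+1$ if $k$ is even, and $p=q-1$ if $k$ is odd. The inequality in~\eqref{threshold} is equivalent to $r\le\varphi$, where $\varphi$ is the integer
\[
\varphi:=\frac{(q+5)^2}{4}-4.
\]
We use the identity
\begin{equation}\label{square}
q(t+2)-(t^2-t-2)=\varphi-\Bigl(t-\frac{q+1}{2}\Bigr)^2.
\end{equation}

\medskip
\noindent\emph{Case 1.} $k\le 2r/3$.

Here $r\le3q\le\varphi$ and $(r,k)$ is not one of the two exceptions, so~\eqref{threshold} holds. The required factor is given by Theorem~\ref{kano}; for completeness we derive it from Theorem~\ref{general} by induction on $r$. If $k=1$, the edgeless spanning subgraph will do, so let $k\ge2$. If $b\ge r/3$, apply Theorem~\ref{general} with $H=\{a,b\}$ and $t=1$. If $b<r/3$, then $3b\le r-2$, and so $k\le b+1\le 2b\le 2(r-2)/3$. Apply Theorem~\ref{general} with $H=\{a,r-2\}$ and $t=1$, and then apply the induction hypothesis to each $(r-2)$-regular component of the factor.

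\medskip
\noindent\emph{Case 2.} $k>2r/3$.

Now $k-1>r/3$, so Theorem~\ref{general} applies to $H=\{k-1,k\}$. We must show that~\eqref{threshold} holds if and only if some odd $t$ satisfies~\eqref{star}. By~\eqref{square}, condition~\eqref{star} implies that $r\le\varphi$. So assume that $r\le\varphi$. It remains to check that a suitable $t$ exists except exactly when $(r,k)\in\{(5,4),(11,9)\}$.

If $q=1$, then $k=r-1$, $p=2$ and $\varphi=5$. The only candidate is $t=1$, which works for $r=3$ and fails for $r=5$.

If $q=3$, then $\varphi=12$. For $r\le9$ we can take $t=1$. For $r=11$ we have $k\in\{8,9\}$. If $k=8$, then $p=4$ and $t=3$ works. If $k=9$, then $p=2$ and the only candidate $t=1$ fails.

If $q\ge5$, let $t$ be the odd one of $(q-1)/2$ and $(q+1)/2$. Then $3\le t<q-1\le p$. By~\eqref{square}, the upper bound on $r$ in~\eqref{star} is at least $\varphi-1$. This bound and $r$ are both odd, and $r\le\varphi$. Hence~\eqref{star} holds.
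\hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{AK}
S. Akbari and M. Kano, $\{k,r-k\}$-factors of $r$-regular graphs, \emph{Graphs Combin.} 30 (2014), 821--826.

\bibitem{book}
J. Akiyama and M. Kano, \emph{Factors and Factorizations of Graphs: Proof Techniques in Factor Theory}, Lecture Notes in Mathematics 2031, Springer, 2011.

\bibitem{BSW}
B. Bollob\'as, A. Saito and N. C. Wormald, Regular factors of regular graphs, \emph{J. Graph Theory} 9 (1985), 97--103.

\bibitem{Gallai}
T. Gallai, On factorisation of graphs, \emph{Acta Math. Acad. Sci. Hungar.} 1 (1950), 133--153.

\bibitem{Kano}
M. Kano, Factors of regular graphs, \emph{J. Combin. Theory Ser. B} 41 (1986), 27--36.

\bibitem{KRTWZ}
A. V. Kostochka, A. Raspaud, B. Toft, D. B. West and D. Zirlin, Cut-edges and regular factors in regular graphs of odd degree, arXiv:1806.05347.

\bibitem{LWY}
H. Lu, D. G. L. Wang and Q. Yu, On the existence of general factors in regular graphs, arXiv:1210.5683.

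\bibitem{Petersen}
J. Petersen, Die Theorie der regul\"aren graphs, \emph{Acta Math.} 15 (1891), 193--220.

\bibitem{Siva}
V. Sivashankar, Nearly spanning regular subgraphs, arXiv:2609.19777.

\bibitem{Tutte52}
W. T. Tutte, The factors of graphs, \emph{Canad. J. Math.} 4 (1952), 314--328.

\bibitem{Tutte78}
W. T. Tutte, The subgraph problem, \emph{Ann. Discrete Math.} 3 (1978), 289--295.

\end{thebibliography}

\end{document}
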